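\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\qed}{\quad\rule{2mm}{2mm}}

\title{A Short Proof of the Gumbel Law for the Largest Part of Random Weighted Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be the largest part of a random partition of $n$ in which
parts of size $k$ come in $b_k$ types. Mutafchiev proved that, if the
weights $b_k$ satisfy the three conditions of Meinardus, then $X_n$,
suitably normalized, has the limiting distribution function
$e^{-e^{-t}}$. We give a short, self-contained proof under the same
hypotheses. The distribution function of $X_n$ is a quotient of two
Cauchy integrals over an explicit circle, and the limit is taken by
dominated convergence. A single contour shift supplies all the
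asymptotic estimates for the weights.
\end{abstract}

\section{Introduction and Statement of the Result}

Let $b=\{b_k\}_{k\ge1}$ be a sequence of non-negative real numbers. Give
a partition with $r_k$ parts equal to $k$, $k\ge1$, the weight
$\prod_k\binom{b_k+r_k-1}{r_k}$. For integer $b_k$ this counts the
weighted partitions with these part sizes, when $b_k$ types are
available for a part of size $k$. Write $p_b(n)$ for the total weight of
the partitions of $n$. Let $\mathbb{P}$ choose a partition of $n$ with
probability proportional to its weight, and let $X_n$ be its largest
part. By the binomial series, for $|z|<1$ and $m\ge1$,
\begin{align}
f_b(z)&:=\prod_{k=1}^\infty(1-z^k)^{-b_k}=1+\sum_{n=1}^\infty p_b(n)z^n,
\label{euler}\\
f_{m,b}(z)&:=\prod_{k=1}^m(1-z^k)^{-b_k}
=1+\sum_{n=1}^\infty p_b(n)\mathbb{P}(X_n\le m)z^n. \label{trunc}
\end{align}

Meinardus [7] determined the asymptotics of $p_b(n)$ under three
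conditions on the series
$$
D(s)=\sum_{k=1}^\infty b_kk^{-s},\quad s=\sigma+iy,\qquad
S(\alpha,\theta)=\sum_{k=1}^\infty b_ke^{-\alpha k}(1-\cos k\theta).
$$

$(M_1)$ For some $\rho>0$ the series $D(s)$ converges when
$\sigma>\rho$. For some $C_0\in(0,1)$ it continues analytically to
$\sigma\ge-C_0$, apart from a simple pole at $\rho$ with residue $A>0$.

$(M_2)$ For some $C_1>0$ we have $D(s)=O(|y|^{C_1})$ as $|y|\to\infty$,
uniformly in $\sigma\ge-C_0$.

$(M_3)$ For some $C_2,\epsilon>0$ and all sufficiently small $\alpha>0$,
$$
S(\alpha,\theta)\ge C_2\alpha^{-\epsilon}\quad\mbox{whenever}\quad
\alpha<|\theta|\le\pi .
$$

The last condition is often written in terms of
$g(\tau)=\sum_kb_ke^{-k\tau}$, $\tau=\alpha+i\theta$. The two forms are
identical, since $S(\alpha,\theta)=g(\alpha)-\Re(g(\tau))$, and
$|\arg\tau|>\pi/4$ means $|\theta|>\alpha$.

The Gumbel law for $X_n$ goes back to Erd\H{o}s and Lehner [3], who
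treated ordinary partitions ($b_k=1$). Fristedt [5] obtained much more
in that case by conditioning independent random variables on their
weighted sum; see also Arratia and Tavar\'e [1]. For plane partitions
($b_k=k$), see Mutafchiev [8]. Vershik and Yakubovich [11] proved the
Gumbel law for $b_k=Ck^{\rho-1}$ and for the ideal Bose gas when the
total size is random, and conjectured the corresponding statements for
fixed $n$. Mutafchiev [9] then proved the theorem below. More recently,
Panagiotou and Ramzews [10] combined Hayman admissibility with
inclusion--exclusion to treat regularly varying $b_k$, among other
models. Their pointwise hypothesis does not cover the Meinardus scheme,
which allows, for instance, partitions into odd parts. We know of no
proof of the full theorem other than that in [9].

To state the result, put
\begin{equation}\label{norm}
a(n)=\left(\frac{A\Gamma(\rho+1)\zeta(\rho+1)}{n}\right)^{1/(\rho+1)}.
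\end{equation}

\begin{theorem}[Mutafchiev]
Assume $(M_1)$--$(M_3)$. Then, for every real $t$,
\begin{multline*}
\lim_{n\to\infty}\mathbb{P}\big(a(n)X_n+\rho\log a(n)
-(\rho-1)\log|\log a(n)|\\
-(\rho-1)\log\rho-\log A\le t\big)=e^{-e^{-t}}.
\end{multline*}
\end{theorem}

{\it Remark.} Our proof uses $(M_1)$ and $(M_2)$ only for
$\sigma\ge\rho/3$. It also shows that $p_b(n)>0$ for large $n$, so that
$\mathbb{P}$ is well defined.

\medskip

The argument in [9] expands an implicitly defined saddle point, verifies
Hayman's conditions for $f_b$, and carries out a second saddle-point
analysis for $f_{m,b}$. These steps use the Wiener--Ikehara theorem and
estimates for three derivatives of $\log(f_b/f_{m,b})$. That logarithm
is then evaluated by inserting a truncated Perron formula into a Mellin
integral, and finally the normalization is changed to $a(n)$.

We also start from Cauchy's formula, but three observations remove most
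of this work. First, the explicit radius $e^{-a(n)}$ is already close
enough to the saddle point. Second, $f_{m,b}$ needs no analysis of its
own. The quotient $f_{m,b}/f_b$ is bounded on the whole circle and nearly
constant where $f_b$ is large, so it passes through the integral by
dominated convergence. Third, since $b_k\ge0$, the cut at $k=m$ can be
squeezed between two smooth cuts. One Mellin formula then handles both
the large parts and the bulk, with no Tauberian theorem and no estimate
for individual weights. What remains of the saddle-point method is one
Taylor expansion.

The individual tools are known. Lemma 1 is the usual Mellin treatment of
harmonic sums [4, 7], with the dependence on the test function kept
explicit. Lemma 3 is a form of the local limit estimate of Granovsky,
Stark and Erlihson [6]. Convergence in $L^1$ of the normalized integrand
and the use of an approximate saddle point follow B\'aez-Duarte [2]. The
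tail sum in Lemma 2 is the one evaluated for special weights in [11], and
the principle that a few large parts do not feel the conditioning on $n$
is that of [5, 1]. Our contribution is to combine these ideas into a
short proof. No result of those papers is assumed.

Section 2 proves three lemmas, and Section 3 deduces Theorem 1 from them.

\section{Preliminary Results}

We assume $(M_1)$--$(M_3)$ throughout, and fix an integer $q>C_1+1$. The
first lemma compares the weights with the density $Au^{\rho-1}$.

\begin{lemma}
Let $w$ be a smooth function on $[0,\infty)$ such that $w$ and each of
its derivatives are $O(e^{-u/2})$. Then, for all $\beta>0$,
$$
\left|\sum_{k=1}^\infty b_kw(\beta k)
-A\beta^{-\rho}\int_0^\infty w(u)u^{\rho-1}du\right|
\le C\beta^{-\rho/3}\int_0^\infty|w^{(q)}(u)|u^{q-1+\rho/3}du,
$$
where $C$ does not depend on $w$ or $\beta$.
\end{lemma}

{\it Proof.} The Mellin transform
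$\hat w(s)=\int_0^\infty w(u)u^{s-1}du$ is analytic for $\sigma>0$.
Integrating by parts $q$ times, and using $|s+j|\ge|s|$ for $j\ge0$, we
get
\begin{equation}\label{decay}
|\hat w(s)|\le|s|^{-q}\int_0^\infty|w^{(q)}(u)|u^{q-1+\sigma}du,
\qquad\sigma>0.
\end{equation}
So $\hat w$ is integrable on vertical lines. Mellin inversion and the
absolute convergence of $D(\rho+1)$ give
$$
\sum_{k=1}^\infty b_kw(\beta k)=\frac1{2\pi i}
\int_{\rho+1-i\infty}^{\rho+1+i\infty}\hat w(s)D(s)\beta^{-s}ds.
$$
By $(M_2)$ and (\ref{decay}), the integrand is $O(|y|^{C_1-q})$ as
$|y|\to\infty$ in the strip $\rho/3\le\sigma\le\rho+1$. We may therefore
move the line to $\sigma=\rho/3$. The pole at $\rho$ contributes
$A\hat w(\rho)\beta^{-\rho}$. By (\ref{decay}), the new integral obeys
the stated bound with
$$
C=\frac1{2\pi}\int_{-\infty}^\infty
\frac{|D(\rho/3+iy)|}{|\rho/3+iy|^{q}}\,dy<\infty.\qed
$$

From now on $t$ is fixed, $n$ is large, and
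$$
\alpha=a(n),\qquad
L=\rho\log\alpha^{-1}+(\rho-1)\log(\rho\log\alpha^{-1})+\log A+t.
$$
The event in Theorem 1 is $\{\alpha X_n\le L\}$. As $n\to\infty$, we have
$\alpha\to0$ and
\begin{equation}\label{level}
L\sim\rho\log\alpha^{-1},\qquad
A\alpha^{-\rho}L^{\rho-1}e^{-L}\to e^{-t}.
\end{equation}
The next lemma measures the weight lying beyond the level $L$.

\begin{lemma}
For $j=0$ and $j=1$,
$$
T_j:=\sum_{k>L/\alpha}b_k\left(\frac{\alpha k}{L}\right)^je^{-\alpha k}
\to e^{-t},\qquad n\to\infty.
$$
\end{lemma}

{\it Proof.} Fix $\eta\in(0,1)$ and a smooth function
$\chi:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,-\eta]$ and to $1$ on
$[\eta,\infty)$. Apply Lemma 1 with $\beta=\alpha$ and
$$
w(u)=(u/L)^je^{-u}\chi(u-L).
$$
Since $w$ vanishes for $u\le L-1$, Leibniz' rule gives
$w^{(q)}(u)=O(e^{-L/2}(1+u)e^{-u/2})$, uniformly in $n$ and $u$. The
error term is thus $O(\alpha^{-\rho/3}e^{-L/2})$, which tends to $0$
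because $e^{-L/2}=\alpha^{\rho/2+o(1)}$. Substituting $u=L+x$ in the main
term, we obtain
\begin{align*}
\sum_{k=1}^\infty b_kw(\alpha k)
&=A\alpha^{-\rho}L^{\rho-1}e^{-L}\int_{-1}^\infty
\left(1+\frac xL\right)^{\rho-1+j}e^{-x}\chi(x)\,dx+o(1)\\
&\to e^{-t}\int_{-1}^\infty e^{-x}\chi(x)\,dx .
\end{align*}
Here we used (\ref{level}) and dominated convergence; note that
$1/2\le1+x/L\le2+x$ for $x\ge-1$ and $L\ge2$. The last integral lies
between $e^{-\eta}$ and $e^{\eta}$. Choose $\chi$ once below and once
above the indicator of $(0,\infty)$. Since $b_k\ge0$, this gives
$$
e^{-t-\eta}\le\liminf_{n\to\infty}T_j\le\limsup_{n\to\infty}T_j
\le e^{-t+\eta}.
$$
Now let $\eta\to0$.\qed

\medskip

It remains to describe $f_b$ on the circle $|z|=e^{-\alpha}$. Put
$\delta=\alpha^{1+\rho/2}$ and
$$
\Phi_n(v)=e^{-in\delta v}\,
\frac{f_b(e^{-\alpha+i\delta v})}{f_b(e^{-\alpha})},\qquad
|v|\le\pi/\delta,
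$$
with $\Phi_n(v)=0$ for all other real $v$.

\begin{lemma}
{\rm (i)} For each real $v$ we have $\Phi_n(v)\to e^{-Kv^2/2}$ as
$n\to\infty$, where $K=A\Gamma(\rho+2)\zeta(\rho+1)$.

{\rm (ii)} There are constants $c,\gamma>0$ such that
$|\Phi_n(v)|\le e^{-cv^2}+e^{-c|v|^\gamma}$ for all large $n$ and all
real $v$.
\end{lemma}

{\it Proof.} Let $\theta=\delta v\in[-\pi,\pi]$. Expanding the logarithms
of the factors in (\ref{euler}), we have
\begin{equation}\label{expo}
\Phi_n(v)=\exp\Big(\sum_{k,l\ge1}\frac{b_k}{l}e^{-\alpha kl}
(e^{ikl\theta}-1)-in\theta\Big).
\end{equation}

(i) Apply Lemma 1 with $w(u)=u^je^{-u}$ and $\beta=l\alpha$, divide by
$l\alpha^j$, and sum over $l\ge1$. Since $\sum_ll^{-1-\rho/3}<\infty$, we
get, for $j=1,2,3$,
$$
\kappa_j:=\sum_{k,l\ge1}\frac{b_k}{l}(kl)^je^{-\alpha kl}
=A\Gamma(\rho+j)\zeta(\rho+1)\alpha^{-\rho-j}+O(\alpha^{-\rho/3-j}).
$$
By (\ref{norm}), the main term of $\kappa_1$ is exactly $n$. As
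$|e^{ix}-1-ix+x^2/2|\le|x|^3$ for real $x$, the exponent in (\ref{expo})
is, for fixed $v$,
$$
i\theta(\kappa_1-n)-\frac{\theta^2\kappa_2}{2}+O(|\theta|^3\kappa_3)
=-\frac{Kv^2}{2}+O(\alpha^{\rho/6}).
$$

(ii) Every term of the double sum in (\ref{expo}) has non-positive real
part. Keeping only those with $l=1$, we find that
$|\Phi_n(v)|\le e^{-S(\alpha,\theta)}$.

If $\alpha<|\theta|\le\pi$, then $(M_3)$ and the inequality
$|v|\le\pi\alpha^{-1-\rho/2}$ give
$$
S(\alpha,\theta)\ge C_2\alpha^{-\epsilon}\ge C_2(|v|/\pi)^\gamma,
\qquad\gamma=\frac{2\epsilon}{2+\rho}.
$$
For $|\theta|\le\alpha$, fix a smooth function $w\not\equiv0$, supported
in $[0,1]$, with $0\le w(u)\le u^2e^{-u}$. When $\alpha k\le1$ we have
$|k\theta|\le1$, and so $1-\cos k\theta\ge k^2\theta^2/4$. By Lemma 1,
there is a constant $c'>0$ such that, for large $n$,
$$
S(\alpha,\theta)\ge\frac{\theta^2}{4\alpha^2}\sum_{k=1}^\infty
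b_kw(\alpha k)\ge c'\theta^2\alpha^{-2-\rho}=c'v^2.\qed
$$

\section{Proof of the Main Result}

Let $m=\lfloor L/\alpha\rfloor$. We must show that
$\mathbb{P}(X_n\le m)\to e^{-e^{-t}}$. At the point
$z=e^{-\alpha+i\delta v}$ we have $f_{m,b}(z)=f_b(z)e^{-R_n(v)}$, where
\begin{equation}\label{tail}
R_n(v)=-\sum_{k>m}b_k\log(1-z^k).
\end{equation}
Cauchy's formula on the circle $|z|=e^{-\alpha}$, applied to
(\ref{euler}), reads
$$
p_b(n)=\frac{\delta e^{n\alpha}f_b(e^{-\alpha})}{2\pi}
\int_{-\infty}^\infty\Phi_n(v)\,dv.
$$
By Lemma 3 and dominated convergence, the integral tends to
$\sqrt{2\pi/K}$. In particular, $p_b(n)>0$ for large $n$. Applying the
same formula to (\ref{trunc}) and dividing, we obtain
\begin{equation}\label{quot}
\mathbb{P}(X_n\le m)=
\frac{\int_{-\infty}^\infty\Phi_n(v)e^{-R_n(v)}dv}
{\int_{-\infty}^\infty\Phi_n(v)\,dv}.
\end{equation}

For $k>m$ we have $|z|^k\le e^{-L}\le1/2$. Hence
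$$
|\log(1-z^k)+z^k|\le|z|^{2k}\le e^{-L}e^{-\alpha k},\qquad
|z^k-e^{-\alpha k}|\le k\delta|v|e^{-\alpha k}.
$$
Multiplying by $b_k$ and summing over $k>m$ gives
\begin{equation}\label{bounds}
|R_n(v)|\le2T_0,\qquad
|R_n(v)-T_0|\le e^{-L}T_0+|v|\alpha^{\rho/2}L\,T_1 .
\end{equation}
By (\ref{level}), $\alpha^{\rho/2}L\to0$. So Lemma 2 shows that $R_n(v)$
is bounded uniformly in $n$ and $v$, and that $R_n(v)\to e^{-t}$ for each
fixed $v$. By Lemma 3 and dominated convergence, the numerator in
(\ref{quot}) tends to $e^{-e^{-t}}\sqrt{2\pi/K}$. The quotient therefore
tends to $e^{-e^{-t}}$, which proves Theorem 1.\qed

\medskip

{\it Remark.} The same lines give the law of the $j$th largest part. Let
$Y_n$ be the number of parts exceeding $m$, and let $0\le\xi\le1$. Then
$p_b(n)\mathbb{E}(\xi^{Y_n})$ is the coefficient of $z^n$ in
$f_{m,b}(z)\prod_{k>m}(1-\xi z^k)^{-b_k}$. Thus $\mathbb{E}(\xi^{Y_n})$
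equals the quotient (\ref{quot}) with $R_n-R_{n,\xi}$ in place of $R_n$,
where $R_{n,\xi}$ is (\ref{tail}) with $\xi z^k$ in place of $z^k$. As in
(\ref{bounds}), $R_{n,\xi}(v)\to\xi e^{-t}$ boundedly. Hence $Y_n$ is
asymptotically Poisson with mean $e^{-t}$. For fixed $j$, the $j$th
largest part, normalized as in Theorem 1, therefore has the limiting
distribution function $e^{-e^{-t}}\sum_{l=0}^{j-1}e^{-lt}/l!$. For
ordinary partitions this is due to Fristedt [5].

\begin{thebibliography}{99}

\bibitem{AT} R. Arratia and S. Tavar\'e, Independent process
approximations for random combinatorial structures, {\it Adv. Math.}
{\bf 104} (1994), 90--154.

\bibitem{BD} L. B\'aez-Duarte, Hardy--Ramanujan's asymptotic formula for
partitions and the central limit theorem, {\it Adv. Math.} {\bf 125}
(1997), 114--120.

\bibitem{EL} P. Erd\H{o}s and J. Lehner, The distribution of the number
of summands in the partitions of a positive integer, {\it Duke Math. J.}
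{\bf 8} (1941), 335--345.

\bibitem{FGD} P. Flajolet, X. Gourdon and P. Dumas, Mellin transforms and
asymptotics: harmonic sums, {\it Theoret. Comput. Sci.} {\bf 144} (1995),
3--58.

\bibitem{F} B. Fristedt, The structure of random partitions of large
integers, {\it Trans. Amer. Math. Soc.} {\bf 337} (1993), 703--735.

\bibitem{GSE} B. L. Granovsky, D. Stark and M. Erlihson, Meinardus'
theorem on weighted partitions: extensions and a probabilistic proof,
{\it Adv. Appl. Math.} {\bf 41} (2008), 307--328.

\bibitem{Me} G. Meinardus, Asymptotische Aussagen \"uber Partitionen,
{\it Math. Z.} {\bf 59} (1954), 388--398.

\bibitem{Mu06} L. Mutafchiev, The size of the largest part of random
plane partitions of large integers, {\it Integers} {\bf 6} (2006), A13.

\bibitem{Mu13} L. Mutafchiev, The size of the largest part of random
weighted partitions of large integers, {\it Combin. Probab. Comput.}
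{\bf 22} (2013), 433--454; arXiv:1107.4754.

\bibitem{PR} K. Panagiotou and L. Ramzews, Cluster statistics in
expansive combinatorial structures, arXiv:2208.00925 (2022).

\bibitem{VY} A. Vershik and Yu. Yakubovich, Fluctuations of the maximal
particle energy of the quantum ideal gas and random partitions,
{\it Comm. Math. Phys.} {\bf 261} (2006), 759--769.

\end{thebibliography}

\end{document}
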